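\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\bN}{{\mathbb N}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title{Soittola's theorem for algebraic series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide whether Soittola's theorem on $\bN$-rational series extends to
$\bN$-algebraic series. It does when the dominant singularity is a pole. In
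particular, every real algebraic number greater than $1$ is the growth constant
of an unambiguous context-free language. It fails at a square root branch point,
because of an obstruction on the other sheets of the function.
\end{abstract}

\maketitle

\section{Introduction}

Consider a system of equations
\begin{equation}\label{eq:system}
 w_i=c_i+z\,Q_i(z,w_1,\dots,w_n),\qquad 1\le i\le n,
\end{equation}
with $c_i\in\bN=\{0,1,2,\dots\}$ and $Q_i\in\bN[z,w_1,\dots,w_n]$. It has a
unique solution in power series, whose components are called
\emph{$\bN$-algebraic}. Up to the constant term, these are the series that count
the words of unambiguous context-free languages \cite{CS,SS}. If the $Q_i$ have
degree at most one in $w$, the components are \emph{$\bN$-rational}, and they
count the words of regular languages.

The $\bN$-rational series can be recognized from their singularities. Berstel
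\cite{Be} found the necessary condition. Soittola \cite{So}, and independently
Katayama, Okamoto and Enomoto \cite{KOE}, proved the converse, whose core is this:
a rational series in $\bN[[z]]$ with a single pole of least modulus is
$\bN$-rational. The search for an algebraic counterpart is discussed by
Bousquet-M\'elou \cite{BM} and by Banderier and Drmota \cite{BD}.

The analogue of Berstel's condition was found in \cite{BD}. If $f=\sum f_nz^n$ is
$\bN$-algebraic and has a single singularity on its circle of convergence
$|z|=\rho$, then
\begin{equation}\label{eq:BD}
 f_n\sim c\,\rho^{-n}n^{\alpha},\qquad
 \alpha\in\{-1-2^{-k}:k\ge1\}\cup\{-1+m2^{-k}:m\ge1,\ k\ge0\}.
\end{equation}
The same paper began the study of the possible values of $1/\rho$. This leaves the
following questions.

\begin{problem}\label{problem}
\textup{(a)} Let $f\in\bN[[z]]$ be algebraic, with a single dominant singularity,
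of a type that occurs for $\bN$-algebraic series. Must $f$ be $\bN$-algebraic?

\textup{(b)} Which numbers are growth constants of $\bN$-algebraic series?
\end{problem}

We answer both. The two basic types of singularity are the pole and the square
root branch point, and they give opposite answers to (a).

\medskip
{\bf Theorem \ref{thm:pole}}\ \ \emph{An algebraic series in $\bN[[z]]$ whose only
singularity on its circle of convergence is a pole is $\bN$-algebraic.}
\medskip

Nothing is assumed about the singularities outside the circle. The proof also
answers (b): the growth constants greater than $1$ are exactly the real algebraic
numbers greater than $1$ ({\bf Corollary \ref{cor:growth}}). For comparison, the
growth constant of an $\bN$-rational series is an algebraic integer with no
conjugate of larger modulus.

At a branch point there is a new necessary condition. Follow the real graph of $f$
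past the point where it turns back. We show that it has to stay above its first
sheet until it reaches a pole or the axis $z=0$ ({\bf Theorem \ref{thm:arc}}). If
$C_n$ denotes the Catalan numbers, it follows that
$$
 \sum_{n\ge1}(5C_{n-1}-C_n)z^n=4z+3z^2+5z^3+11z^4+28z^5+78z^6+\cdots
$$
is not $\bN$-algebraic, although its only dominant singularity is a square root
branch point. In fact no finite number of terms of the asymptotic expansion of
$f_n$ can decide $\bN$-algebraicity ({\bf Corollary \ref{cor:jets}}).

The proof of Theorem \ref{thm:pole} has two parts. We first show that an algebraic
series with integer coefficients is a rational series plus a small
$\bN$-algebraic one, on any closed disc of radius less than $1$ inside its disc of
convergence ({\bf Proposition \ref{prop:approx}}). Soittola's theorem then handles
a dense set of positions of the pole. For an arbitrary position $\rho$, the
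conjugates of $\rho$ may lie inside the disc. We move them to a second sheet, and
so obtain an $\bN$-algebraic series $a$ with $a(\rho)=1$
({\bf Proposition \ref{prop:renewal}}). The pole is then produced by $1/(1-a)$.

We do not obtain a criterion for all algebraic series. At branch points Theorem
\ref{thm:arc} is a necessary condition. We prove that, together with
(\ref{eq:BD}), it is sufficient for linear combinations of shifted Catalan numbers
({\bf Theorem \ref{thm:catalan}}).

Section 2 collects notation and standard facts. Section 3 treats algebraic series
with integer coefficients, and Section 4 the real solutions of (\ref{eq:system}).
The main theorems are proved in Section 5, and Section 6 contains examples. A
result from commutative algebra is proved in the appendix.

\section{Preliminaries}

\subsection{$\bN$-algebraic series}

Algebraic always means algebraic over $\bQ(z)$. Let $\cN$ be the set of
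$\bN$-algebraic series, and put $\cN^*=\cN+\bZ[z]$. A system $T=P(z,T)$ with
$P\in\bZ[z,T]^n$ is \emph{proper} if no $P_i$ contains a monomial $1$ or $T_j$.
Such a system has a unique solution in $(z\bZ[[z]])^n$. The next lemma is standard
\cite[Chapter IV]{SS}.

\begin{lemma}\label{lem:closure}
\begin{enumerate}
\item[(A)] $\cN$ is a semiring containing $\bN[z]$. If $\cA$ is a square matrix
over $\cN$ with $\cA(0)=0$, then $(I-\cA)^{-1}$ has entries in $\cN$.
\item[(B)] The solution of a proper system over $\bN$ has its components in $\cN$.
\item[(C)] If $f\in\cN$, then $(f-f(0))/z\in\cN$. Hence $\cN^*\cap\bN[[z]]=\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (A), adjoin to (\ref{eq:system}) an equation for the sum or the product, or
the equations $Y=I+\cA Y$. For (B), the substitution $T=zv$ turns a proper system
into one of the form (\ref{eq:system}). For (C), we have
$(w_1-c_1)/z=Q_1(z,w)\in\cN$. So the tails of a series in $\cN$ lie in $\cN$.
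\end{proof}

We use Soittola's theorem in the following form \cite{So}, \cite[Chapter 8]{BR}.

\begin{thm}\label{thm:soittola}
A rational series in $\bN[[z]]$ with exactly one pole of least modulus is
$\bN$-rational. In particular it lies in $\cN$.
\end{thm}

We write $C(z)=\sum C_nz^n=(1-\sqrt{1-4z})/(2z)$, so that $C=1+zC^2$.

\subsection{Power series on a disc}

Let $D_r=\{|z|\le r\}$. Let $\cO_r$ be the ring of algebraic series in $\bZ[[z]]$
with radius of convergence greater than $r$. Put $\|g\|_r=\sum|g_n|r^n$. The norm
of a vector or a matrix is the sum of the norms of its entries. Rounding
coefficients is a basic tool for such rings; compare Harbater \cite{Ha}.

\begin{lemma}\label{lem:round}
Let $0<r<1$ and $N\ge0$. Let $\varphi\in\bR[[z]]$ have radius of convergence
greater than $r$, and let its first $N$ coefficients be integers. Then there is
$P\in\bZ[z]$ with $P\equiv\varphi \bmod z^N$ and $\|\varphi-P\|_r\le r^N/(1-r)$.
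\end{lemma}

\begin{proof}
Truncate $\varphi$ at a large degree, and round each coefficient to a nearest
integer.
\end{proof}

\section{Algebraic series with integer coefficients}

\subsection{Approximation by rational series}

It is classical that the solution of a proper system over $\bZ$ is a difference of
two $\bN$-algebraic series \cite{SS}. We need a version in which one of the two is
rational and little of the radius of convergence is lost.

\begin{prop}\label{prop:approx}
Let $0<r<1$, $g\in\cO_r$ and $\varepsilon>0$. Then $g=R+k$, where $R\in\cO_r$ is
rational, $k\in\cN\cap\cO_r$, and $k(r)<\varepsilon$.
\end{prop}

\begin{proof}
All norms are taken at $r$. By Theorem \ref{thm:etale} there are $y\in\cO_r^n$
with $y_1=g$, and $F\in\bZ[z,Y]^n$ with $F(z,y)=0$, whose Jacobian $J$ at $y$
satisfies $J(0)=I$ and $\|J-I\|<1/8$. For $L\ge1$ let $y^{(L)}$ be the truncation
of $y$ modulo $z^L$. Put
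$$
 \eta=y-y^{(L)},\qquad \Phi(z,T)=T-F(z,y^{(L)}+T),
$$
so that $\eta=\Phi(z,\eta)$. Regard $\Phi$ as a polynomial in $T$.
\begin{itemize}
\item Its constant term is divisible by $z^L$, and its norm tends to $0$ as
$L\to\infty$.
\item Its linear part is divisible by $z$, and has norm less than $1/4$ for large
$L$.
\item Its other coefficients have total norm at most a constant $K$ that does not
depend on $L$.
\end{itemize}
In particular the system $T=\Phi(z,T)$ is proper.

Fix $\ell\ge1$ with $Kr^\ell<1/8$ and $r^\ell<\varepsilon/4$. Then fix $L>\ell$ so
large that the linear part has norm less than $1/4$, the constant term has norm
less than $r^\ell/8$, and $\|\eta_1\|<\varepsilon/2$. Let $|\Phi|$ be obtained
from $\Phi$ by replacing each integer coefficient by its absolute value. Put
$$
 \lambda=z^\ell,\qquad \one=(1,\dots,1),\qquad
 u=\lambda^{-1}\sum_i|\Phi_i|(z,\lambda\one).
$$
Then $u\in z\bN[z]$ and $u(r)<1/2$.

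Substitute $T=T^+-T^-$ in $\Phi$, expand, and sort the terms by sign. This gives
$\Phi^\pm$ with coefficients in $\bN$ such that
$$
 \Phi^+-\Phi^-=\Phi(z,T^+-T^-),\qquad \Phi^++\Phi^-=|\Phi|(z,T^++T^-).
$$
The system $T^\pm=\Phi^\pm$ is proper. Let $\eta^\pm\in\cN^n$ be its solution. By
uniqueness $\eta=\eta^+-\eta^-$, and $W=\eta^++\eta^-$ satisfies $W=|\Phi|(z,W)$.

Changing the factors of each monomial one at a time, we get
$$
 |\Phi|(z,\lambda\one)-|\Phi|(z,W)=\cA\,(\lambda\one-W),
$$
where $\cA$ has entries in $\bN[z,W]\subset\cN$ and $\cA(0)=0$. The vector
$s=\lambda u\one-|\Phi|(z,\lambda\one)$ lies in $\bN[z]^n$, and
$$
 \lambda\one-W=\lambda(1-u)\one+s+\cA\,(\lambda\one-W).
$$
Therefore
$$
 \frac{\lambda\one-W}{1-u}
 =(I-\cA)^{-1}\Big(\lambda\one+\frac{s}{1-u}\Big)\in\cN^n .
$$
It follows that
$$
 k:=\eta_1+\frac{\lambda}{1-u}
   =2\eta_1^++\frac{\lambda-W_1}{1-u}+\frac{uW_1}{1-u}\in\cN .
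$$
The first expression shows that $k\in\cO_r$ and
$k(r)<\varepsilon/2+2r^\ell<\varepsilon$. Finally
$R=g-k=y_1^{(L)}-\lambda/(1-u)$ is rational.
\end{proof}

Let $p=z+cz^j$ with integers $c\ge1$ and $j\ge2$, and let $\theta\in(0,1)$ satisfy
$p(\theta)=1$. Then $\theta$ is the only zero of $1-p$ in $D_\theta$, and it is
simple. The coefficients $u_n$ of $1/(1-p)$ are all positive. So they lie between
two positive multiples of $\theta^{-n}$, which we write as $u_n\asymp\theta^{-n}$.

\begin{cor}\label{cor:perron}
If $g\in\cO_\theta$ and $g(\theta)>0$, then $g/(1-p)\in\cN^*$.
\end{cor}

\begin{proof}
Write $g=R+k$ as in Proposition \ref{prop:approx}, with $k(\theta)<g(\theta)$. Then
$R(\theta)>0$. So $\theta$ is the only pole of least modulus of $R/(1-p)$, and the
coefficients of this series are eventually positive. By Theorem \ref{thm:soittola}
a tail of it lies in $\cN$. Also $k/(1-p)\in\cN$.
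\end{proof}

\subsection{Series with a prescribed zero}

\begin{lemma}\label{lem:zero}
Let $\rho\in(0,1)$ be an algebraic number. There is $e\in\cO_\rho$ with $e(0)=1$
whose only zero in $D_\rho$ is a simple zero at $\rho$.
\end{lemma}

\begin{proof}
Let $q\in\bZ[z]$ be irreducible with $q(\rho)=0$, and let $Z$ be the set of its
roots in $D_\rho$. Choose $\rho_1\in(\rho,1)$ so that $q$ has no further root in
$D_{\rho_1}$. Choose $L\in\bR[z]$ with $L(\rho)=1$ and $L=0$ on
$Z\setminus\{\rho\}$. For a large integer $N$ put
$$
 M=\rho^{-N},\qquad \zeta=\frac z\rho,\qquad \varphi=\frac1{1+M(1-\zeta)},\qquad
 D=\Big\{|\zeta|\le1+\frac1{2M}\Big\}\subset D_{\rho_1}.
$$
All estimates below are uniform on $D$, with constants independent of $N$. On $D$
we have $|\zeta|^N\le2$, $|\varphi|\le2$ and $|(1-\zeta)\varphi|\le3/M$.

By Lemma \ref{lem:round} there is $v\in\bZ[z]$ with $v=ML+O(1)$. The values of
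$M\varphi-v$ on $Z$ are $O(1)$. Interpolate them by a real polynomial $E=O(1)$ of
degree less than $|Z|$. Then $(M\varphi-v-E)/q$ is holomorphic near $D$. Rounding
it, we get $k\in\bZ[z]$ with $v+qk=M\varphi+O(1)$. Put
$$
 A=z^N(v+qk)=\zeta^N\varphi+O(1/M),\qquad B=1-z^Nv=1-\zeta^NL+O(1/M).
$$
Then $A(\rho)+B(\rho)=1$ and $B(\rho)=O(1/M)$. Both $1-\zeta^N$ and $1-\zeta^NL$
are $O(1)$, and both are $O(N|1-\zeta|)$. Hence
$$
 A=\varphi+O(N/M),\qquad AB=O(N/M).
$$
Note that $N/M\to0$. So for large $N$ the algebraic series
$y=A\cdot C(AB)\in z\bZ[[z]]$ is holomorphic near $D$, and
$$
 y=A+By^2,\qquad y=\varphi+O(N/M).
$$

Put $e=1-y$. We have $|1-\varphi|\ge1/3$ wherever $M|1-\zeta|\ge1/2$, and the disc
$M|1-\zeta|\le1/2$ lies in $D$. By Rouch\'e's theorem $e$ has exactly one zero in
$D$, counted with multiplicity. At $z=\rho$, subtracting $1=A+B$ from $y=A+By^2$
gives
$$
 (y-1)\big(1-B(y+1)\big)=0 .
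$$
The second factor is close to $1$. So $e(\rho)=0$.
\end{proof}

\begin{prop}\label{prop:renewal}
Let $\rho\in(0,1)$ be algebraic and let $r_0>\rho$. There are numbers
$\rho<\theta<r<\min(r_0,1)$, a polynomial $p=z+cz^j$ with $p(\theta)=1$, and a
series $a\in\cN$, such that
$$
 a(0)=0,\qquad a(\rho)=1,\qquad (1-p)a\in\cO_r,\qquad
 a_n\asymp\theta^{-n}\ \text{ for large } n.
$$
The only zero of $1-a$ in $D_\rho$ is a simple zero at $\rho$.
\end{prop}

\begin{proof}
Take $e$ from Lemma \ref{lem:zero}. Choose $r\in(\rho,\min(r_0,1))$ so that
$e\in\cO_r$ and $e$ has no further zero in $D_r$. For large $j$ there is an integer
$c$ with $(1-r)r^{-j}<c<(1-\rho)\rho^{-j}$. Then $\rho<\theta<r$.

For $N\ge1$ put
$$
 g=(1-p)\Big(\frac{1-e}{z}\Big)^N\in\cO_r,\qquad
 \gamma=g(\rho)=(1-p(\rho))\rho^{-N}.
$$
The real series $(\gamma-g)/e$ is holomorphic near $D_r$. Round it to
$k\in\bZ[z]$, and put $\psi=g+ek\in\cO_r$. Then
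$$
 \psi(\rho)=\gamma,\qquad \|\psi-\gamma\|_r\le\frac{\|e\|_r}{1-r}.
$$
The bound does not depend on $N$, while $\gamma\to\infty$. The coefficients of
$\psi/(1-p)$ are $\gamma u_n+O(\theta^{-n})$, uniformly in $N$. So for large $N$
they are positive and $\asymp\theta^{-n}$, and $\psi(\theta)>0$. By Corollary
\ref{cor:perron} and Lemma \ref{lem:closure}(C), $\psi/(1-p)\in\cN$.

Take $a=z^N\psi/(1-p)$. Its coefficients are nonnegative and eventually positive.
Hence $|a|<1$ on $D_\rho\setminus\{\rho\}$, and $a'(\rho)>0$.
\end{proof}

\section{Real solutions of positive systems}

\subsection{The least solution}

In this section $f\in\cN$ has finite radius of convergence $\rho$, and
$f(\rho)<\infty$. Write $f=w_1$ in a system (\ref{eq:system}). Replace the constant
components by their values. Draw an arrow $i\to j$ if $w_j$ then occurs in $Q_i$,
and delete the unknowns that cannot be reached from $w_1$. If $i\to j$, then
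$w_i-z^bw_j\in\bN[[z]]$ for some $b$. So every $w_i$ converges at $\rho$, and
$w_i(t)>0$ for $0<t\le\rho$.

Facts like the following are well known; see \cite{BBY,EKL}. Inequalities between
vectors are componentwise.

\begin{lemma}\label{lem:least}
Let $t>0$ and $v\ge0$ satisfy $v=c+tQ(t,v)$.
\begin{enumerate}
\item[(A)] $t\le\rho$ and $v\ge w(t)$.
\item[(B)] If $v_1=w_1(t)$, then $v=w(t)$.
\item[(C)] If $t\ge t_0>0$, then $v_j\le Kv_1$ for all $j$, with $K$ depending only
on $t_0$ and the system.
\item[(D)] If $t<\rho$, then $I-t\,\partial_wQ(t,w(t))$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
(A). Iterate $w\mapsto c+zQ(z,w)$, starting from $0$. The iterates lie in
$\bN[z]^n$, converge to $w$ coefficientwise, and have values at most $v$ at $t$.

(B) and (C). Let $i\to j$, and consider a monomial of $Q_i$ containing $w_j$. By
(A), its other factors are at least their positive values at $(t_0,w(t_0))$, for
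any $0<t_0\le t$. So $v_j$ is at most a constant times $v_i$, and $v_j>w_j(t)$
implies $v_i>w_i(t)$. Now follow paths from $1$.

(D). Put $J=t\,\partial_wQ(t,w(t))\ge0$. Differentiating (\ref{eq:system}) gives
$w'=Q+t\,\partial_zQ+Jw'$. No $w_i$ is constant, so $Q(t,w(t))>0$. Thus $w'(t)>0$
and $Jw'(t)<w'(t)$, and the spectral radius of $J$ is less than $1$.
\end{proof}

\subsection{The return arc}

Let $X$ be the smooth projective real curve with function field $\bR(z,f)$. We
write $y$ for $f$ regarded as a function on $X$, and keep $f(t)$ for the sum of the
series. The series defines an open arc $\sigma_0\subset X(\bR)$, on which $z$
increases from $0$ to $\rho$ and $y=f(z)$. This arc ends at a point $\xi$ with
$z=\rho$ and $y=f(\rho)$. The component of $X(\bR)$ containing it is a circle.

\begin{definition}
Continue along this circle past $\xi$, up to the first point where
$z\in\{0,\infty\}$ or $y=\infty$. The open arc $\sigma$ between $\xi$ and that
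point is the \emph{return arc} of $f$.
\end{definition}

At a square root branch point, $\sigma$ begins as the graph of the second branch of
$f$ to the left of $\rho$.

\section{The main theorems}

\subsection{Poles}

\begin{thm}\label{thm:pole}
An algebraic series $f\in\bN[[z]]$ whose only singularity on its circle of
convergence is a pole is $\bN$-algebraic.
\end{thm}

\begin{proof}
By Pringsheim's theorem the pole is the radius of convergence $\rho$. It is an
algebraic number, and $\rho\le1$. If $\rho=1$, then for some $m$ the series
$(1-z)^mf$ has integer coefficients tending to $0$. So $f$ is rational, and Theorem
\ref{thm:soittola} applies.

Let $\rho<1$. By Lemma \ref{lem:closure}(C) it is enough to prove the following
statement, which we do by induction on $m$.

\smallskip
\emph{Let $f\in\bZ[[z]]$ be algebraic. Suppose that its only singularity in
$D_\rho$ is a pole of order $m\ge1$ at $\rho$, and that $f(t)\to+\infty$ as
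$t\uparrow\rho$. Then $f\in\cN^*$.}
\smallskip

Let $m=1$ and $\zeta=z/\rho$. Write $f=\gamma/(1-\zeta)+h$, where $\gamma>0$ and
$h$ has radius of convergence greater than some $r_0>\rho$. Take $\theta,r,p,a$
from Proposition \ref{prop:renewal}. Let $F$ and $H$ be the parts of $f$ and $h$ of
degree at least $N$. Then
$$
 b:=(1-a)F=\gamma\zeta^NS+(1-a)H,\qquad S=\frac{1-a}{1-\zeta}.
$$
Since $a(\rho)=1$, there is $\kappa>0$ with
$$
 S_n=\rho^{-n}\sum_{i>n}a_i\rho^i\ge\kappa\,\theta^{-n}\qquad\text{for all }n\ge0 .
$$
The coefficients of $1-a$ are $O(\theta^{-n})$, and those of $h$ are $O(r^{-n})$.
So there is $K$, independent of $N$ and $n$, with
$$
 b_{N+n}\ge\big(\gamma\kappa\,\rho^{-N}-Kr^{-N}\big)\theta^{-n}.
$$
Fix $N$ so that the bracket is positive. Then $b\in\bN[[z]]$. The zero of $1-a$
cancels the pole of $F$, so $(1-p)b\in\cO_r$. By the last inequality its value at
$\theta$ is positive. Corollary \ref{cor:perron} now gives $b\in\cN$. Hence
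$F=b/(1-a)\in\cN$.

Let $m\ge2$, and take any $a$ from Proposition \ref{prop:renewal}. By induction
$(1-a)f=P+k$ with $P\in\bZ[z]$ and $k\in\cN$. We have $\sum k_n\rho^n=\infty$. So,
after moving finitely many terms of $k$ into $P$, we may assume $P(\rho)>0$. Then
$P/(1-a)\in\cN^*$ by the case $m=1$, and $k/(1-a)\in\cN$. Their sum is $f$.
\end{proof}

\begin{cor}\label{cor:growth}
A real number $A>1$ equals $\limsup f_n^{1/n}$ for some $f\in\cN$ if and only if it
is algebraic. In that case $f$ can be chosen with $f_n\sim\gamma A^n$ for some
$\gamma>0$.
\end{cor}

\begin{proof}
The singularities of an algebraic series are algebraic numbers. Conversely, apply
Proposition \ref{prop:renewal} with $\rho=1/A$, and take $f=1/(1-a)$.
\end{proof}

\subsection{Branch points}

\begin{thm}\label{thm:arc}
Let $f\in\cN$ have finite radius of convergence $\rho$, with $f(\rho)<\infty$. On
the return arc of $f$ we have $z\le\rho$, and $y>f(z)$ wherever $z<\rho$.
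\end{thm}

\begin{proof}
Take the system of Section 4. Let $\Gamma$ be the smooth projective real curve with
function field $\bR(z,w_1,\dots,w_n)$, and let $\pi:\Gamma\to X$ be the natural
map. Write $v_i$ for $w_i$ regarded as a function on $\Gamma$. The series define an
open arc $\tau_0\subset\Gamma(\bR)$ over $\sigma_0$, on which $v=w(z)$. It ends at a
point $\xi'$ over $\xi$, where $v=w(\rho)$ is finite. Continue along the circle
containing $\tau_0$, past $\xi'$, up to the first point $\omega$ where
$z\in\{0,\infty\}$ or some $v_i=\infty$. Let $\tau$ be the open arc between $\xi'$
and $\omega$. It is disjoint from $\tau_0$.

On the connected set $\tau_0\cup\{\xi'\}\cup\tau$, the pair $(z,v)$ is a real
solution of (\ref{eq:system}) with $z>0$. The subset where $v\ge0$ is closed and
nonempty. It is also open, because $v\ge0$ implies $v\ge w(z)>0$ by Lemma
\ref{lem:least}(A). Hence $z\le\rho$ and $v\ge w(z)$ on $\tau$.

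We claim that
\begin{equation}\label{eq:strict}
 v_1>f(z)\quad\text{at every point of $\tau$ with $z<\rho$.}
\end{equation}
Suppose that $z=t<\rho$ and $v_1=f(t)$ at some point of $\tau$. By Lemma
\ref{lem:least}(B), $v=w(t)$ there. By Lemma \ref{lem:least}(D) and the implicit
function theorem, the complex solutions near $(t,w(t))$ form the graph of $w$. So
only one point of $\Gamma$ has these coordinates, and it lies on $\tau_0$. This
contradiction proves (\ref{eq:strict}).

The connected set $\pi(\tau)$ has $\xi$ in its closure. It misses $\sigma_0$ by
(\ref{eq:strict}), and it misses the points where $z\in\{0,\infty\}$ or $y=\infty$.
So it lies in $\{\xi\}\cup\sigma$.

At $\omega$ we have $0\le z\le\rho$. If $z(\omega)>0$, then some $v_i$ has a pole
at $\omega$, and so does $v_1$ by Lemma \ref{lem:least}(C). In either case
$\pi(\omega)$ must be the far end of $\sigma$. By connectedness $\pi(\tau)$
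contains $\sigma$. The theorem now follows from (\ref{eq:strict}) and the bound
$z\le\rho$ on $\tau$.
\end{proof}

\begin{remark}
Theorem \ref{thm:arc} is also a test for inherent ambiguity. If the counting series
of a context-free language violates its conclusion, then the language has no
unambiguous grammar.
\end{remark}

\section{Some examples}

The number $m_n$ of rooted planar maps with $n$ edges has an algebraic generating
series, and it grows like $12^nn^{-5/2}$. By (\ref{eq:BD}) this series is not
$\bN$-algebraic \cite{BD}. By Theorem \ref{thm:pole}, the series
$\sum(13^n+m_n)z^n$ is.

For linear combinations of shifted Catalan numbers we can give the complete answer.
The second half of the proof is a variant of P\'olya's argument for positive forms
\cite{Po}.

\begin{thm}\label{thm:catalan}
Let $\beta\in\bZ[z]$ be nonzero, and let $f\in\bN[[z]]$ differ from $\beta(z)C(z)$
by a polynomial. Then $f$ is $\bN$-algebraic if and only if $\beta>0$ on the
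interval $(0,1/4]$.
\end{thm}

\begin{proof}
Put $x=zC(z)\in\cN$, so that $z=x(1-x)$. The curve $X$ is the projective line with
coordinate $x$. The arc $\sigma_0$ is $0<x<1/2$, and the return arc is $1/2<x<1$.
On the latter,
$$
 y-f(z)=\beta(z)\,\frac{2x-1}{z}.
$$
So if $f\in\cN$, then $\beta>0$ on $(0,1/4)$ by Theorem \ref{thm:arc}. A zero of
$\beta$ of order $k\ge1$ at $1/4$ would give the exponent $\alpha=-3/2-k$, which
(\ref{eq:BD}) excludes.

Conversely, let $\beta>0$ on $(0,1/4]$. By Lemma \ref{lem:closure} we may remove a
power of $z$ and assume that $\beta=\sum_j\beta_jz^j>0$ on $[0,1/4]$. By the same
lemma it is enough to show that $\beta x\in\cN^*$. For large $N$ consider the
antisymmetric form
\begin{align*}
 G(U,V)&=(U-V)\sum_j\beta_j(UV)^j(U+V)^{N-1-2j}\\
       &=\sum_{0\le i<N/2}g_i\,\big(U^{N-i}V^i-U^iV^{N-i}\big).
\end{align*}
Write $(s)_j=s(s-1)\cdots(s-j+1)$ and $t=i/N$. The integers $g_i$ are
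\begin{align*}
 g_i&=\sum_j\beta_j\,\frac{N-2i}{N-2j}\binom{N-2j}{i-j}\\
    &=\frac{N-2i}{N}\binom Ni\sum_j\beta_j\,\frac{N}{N-2j}\,
      \frac{(i)_j(N-i)_j}{(N)_{2j}}\\
    &=\frac{N-2i}{N}\binom Ni\Big(\beta\big(t(1-t)\big)+O(1/N)\Big),
\end{align*}
uniformly in $i$. So they are all positive for large $N$, and
$$
 T=\sum_{0\le i<N/2}g_i\,z^ix^{N-2i}\in\cN .
$$

Let a bar denote the involution $x\mapsto1-x$ of $\bZ[x]$, whose fixed ring is
$\bZ[z]$. Since $x\bar x=z$ and $x+\bar x=1$, we have
$$
 T-\bar T=G(x,\bar x)=\beta(z)(x-\bar x).
$$
Thus $T-\beta x$ is fixed by the involution, and so it lies in $\bZ[z]$.
\end{proof}

The example in the introduction is the case $\beta=5z-1$, which vanishes at $1/5$.
It shows that the answer to Problem \ref{problem}(a) is negative for square root
branch points. The failure persists to every finite order.

\begin{cor}\label{cor:jets}
For every $K\ge1$ there is an algebraic series $f\in\bN[[z]]$ which is not
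$\bN$-algebraic, whose only dominant singularity is a square root branch point at
$1/4$, and which satisfies $f_n=C_n\big(1+O(n^{-K})\big)$.
\end{cor}

\begin{proof}
Take $\beta=1-2(1-4z)^K$. The coefficients of $\beta C$ are
$C_n(1+O(n^{-K}))$, so some tail $f$ of $\beta C$ lies in $\bN[[z]]$. Since
$\beta(0)=-1$, Theorem \ref{thm:catalan} shows that $f\notin\cN$.
\end{proof}

\appendix

\section{}

The following is an arithmetic form of the Artin--Mazur description of algebraic
functions \cite{AM}.

\begin{thm}\label{thm:etale}
Let $0<r<1$, $g\in\cO_r$ and $\varepsilon>0$. There are $y\in\cO_r^n$ with $y_1=g$,
and $F\in\bZ[z,Y_1,\dots,Y_n]^n$ with $F(z,y)=0$, such that $J=\partial_YF(z,y)$
satisfies $J(0)=I$ and $\|J-I\|_r<\varepsilon$.
\end{thm}

Let $\Lambda$ be the integral closure of $\bZ[z]$ in the field $\bQ(z,g)$. It is a
finite $\bZ[z]$-module. The ring $\bZ[[z]]$ is integrally closed, and a meromorphic
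function that is integral over $\bC[z]$ has no poles. Hence $\Lambda\subset\cO_r$.
Let $y_1=g$, and let $y_2,\dots,y_n$ generate $\Lambda$ over $\bZ[z]$. Let
$G=(G_1,\dots,G_m)$ generate the ideal of relations among the $y_i$ in $\bZ[z,Y]$,
and put $J_0=\partial_YG(z,y)$.

\begin{lemma}\label{lem:rank}
The matrix $J_0(0)$ has rank $n$ modulo every prime $\ell$. The matrix $J_0(z_0)$
has rank $n$ for every $z_0\in D_r$.
\end{lemma}

\begin{proof}
The matrix $J_0$ presents the module of differentials of $\Lambda[g]$ over
$\bZ[z]$. So we must show that $\Lambda[g]$ is unramified at these points.

Let $\mathfrak m$ be the kernel of $\Lambda\to\bZ[[z]]\to\bF_\ell$. The ring
$\Lambda$ is normal and of finite type over $\bZ$, hence excellent. So the
completion of $\Lambda_{\mathfrak m}$ is a domain \cite[\S32]{Ma}, of dimension at
most $2$. It maps onto $\bZ_\ell[[z]]$, so this map is an isomorphism. By faithful
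flatness,
$$
 \mathfrak m\Lambda_{\mathfrak m}=(\ell,z),\qquad
 g\in\bQ(z,g)\cap\bZ_\ell[[z]]=\Lambda_{\mathfrak m}.
$$
Thus $\Lambda_{\mathfrak m}$ is also the local ring of $\Lambda[g]$ at this point,
and it is unramified over $\bZ[z]$.

Since $\bQ(z,g)\subset\bQ((z))$, the ring $\Lambda\otimes\bC$ is a Dedekind domain
with fraction field $\bC(z,g)$. Its localization at the kernel of evaluation at
$z_0$ is therefore the valuation ring of the order of vanishing at $z_0$. This ring
contains $g$, and $z-z_0$ is a uniformizer. The second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:etale}]
By Lemma \ref{lem:rank}, $J_0(0)$ has a left inverse over $\bZ$. So $J_0$ has a left
inverse $H_1$ over $\bZ[[z]]$.

The real series with radius of convergence greater than $r$ form a principal ideal
domain, in which an element without zeros in $D_r$ is a unit. The maximal minors of
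$J_0$ have no common zero in $D_r$. So $J_0$ also has a left inverse $H_2$ over
this ring.

Let $N\ge1$, and let $P$ be the truncation of $H_1$ modulo $z^N$. Then
$$
 H_3=P+(I-PJ_0)H_2
$$
is a left inverse of $J_0$. It is holomorphic near $D_r$ and congruent to $P$
modulo $z^N$. By Lemma \ref{lem:round} there is a matrix $H$ over $\bZ[z]$ with
$H\equiv H_3\bmod z^N$ and $\|H-H_3\|_r\le mn\,r^N/(1-r)$. Put $F=HG$. Then
$$
 J=HJ_0=I+(H-H_3)J_0,
$$
which has the required properties for large $N$.
\end{proof}

\end{document}
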